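\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{table}{section}

\begin{document}
\title[Alternating number fields]{Lower bounds for the number of \\
alternating number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For every $n \geqs 5$ we construct $X^{\beta_n - o(1)}$ number fields
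  of degree $n$, Galois group $A_n$ and discriminant at most $X$, with
  an explicit $\beta_n > 1/8$. For example $\beta_5 = 1/4$ and
  $\beta_6 = 2/9$. This improves the bounds of
  Pierce--Turnage-Butterbaugh--Wood and Landesman--Lemke Oliver--Thorne
  in each of these degrees, but falls short of the exponent $1/2$
  conjectured by Malle.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert \cite{hilbert} realised the alternating groups as Galois groups
over $\Q$ by integrating polynomials that are squares, or nearly so.
For instance, the derivative of
\begin{equation}
\label{sextic}
f(x) = x^6 + 24 b x^5 + 150 b^2 x^4 - s^2
\end{equation}
is $6x^3(x+10b)^2$, and so its discriminant is the square
\[ \disc f = 6^6 s^6 (10^5 b^6 - s^2)^2. \]
Families of this kind give lower bounds for the number $N(A_n,X)$ of
fields of degree $n$ with Galois group $A_n$ and discriminant at most
$X$. Malle's conjecture \cite{malle} predicts that
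$N(A_n,X) = X^{1/2+o(1)}$. Pierce, Turnage-Butterbaugh and Wood
\cite{ptw} proved a lower bound with exponent about $1/(4n)$.
Landesman, Lemke Oliver and Thorne \cite{llt} used Hilbert's
construction, with many parameters, to obtain exponents that approach
$1/8$ from below.

The difficulty in such arguments is that many polynomials may define
the same field. Our main result (Theorem~\ref{thm:main}) comes from
families for which we can show that this costs only a power of
$\log X$. We arrange that, apart from a fixed finite set of primes, a
root of the polynomial has zeros and poles only above primes that
ramify. The field then determines the root up to a unit and a small
number of further choices. This gives an exponent greater than $1/8$
for every $n \geqs 5$. A second argument (Theorem~\ref{thm:large})
does somewhat better when $n$ is large.

These are partial results. We do not settle the lower bound in Malle's
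conjecture for any $n \geqs 5$, and our exponents still tend to $1/8$
as $n \to \infty$. The gain is largest in small degree, where the
earlier exponents are multiplied by factors of up to about four.

The plan of counting polynomials and then bounding the multiplicity of
each field is that of Ellenberg and Venkatesh \cite{ev}, and is also
the plan of \cite{ptw,llt}. Ramified primes were used to tell
specialisations apart by Dvornicich and Zannier \cite{dz}. In odd
degree we use rational functions whose derivative is a constant times a
square, as in the work of Mestre \cite{mestre}.

We state the theorems in Section~\ref{sec:state}. In
Section~\ref{sec:overview} we reduce Theorem~\ref{thm:main}, for
$n \geqs 6$, to a construction and a counting lemma. The construction
occupies Sections~\ref{sec:galois} and~\ref{sec:construct}, and the
lemma is proved in Section~\ref{sec:key}. We treat quintic fields in
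Section~\ref{sec:quintic}, and prove Theorem~\ref{thm:large} in
Section~\ref{sec:large}.

\section{Statement of the main theorems}
\label{sec:state}

By the Galois group of a number field of degree $n$ we mean that of its
Galois closure over $\Q$, viewed as a subgroup of $S_n$. Fields are
counted up to isomorphism. Implied constants may depend on $n$, and the
parameters $X$ and $H$ are taken sufficiently large in terms of $n$.

\begin{definition}
  We put $\beta_5 = 1/4$, and for $n \geqs 6$
  \[ \beta_n = \left\{ \begin{array}{ll}
    \dfrac{n^2-2n+8}{8n(n-3)} & \text{ if $n$ is even,} \\[2.5ex]
    \dfrac{n-1}{8(n-2)} & \text{ if $n$ is odd.} \end{array} \right. \]
\end{definition}

\begin{theorem}
\label{thm:main}
For every $n \geqs 5$ we have
\[ N(A_n,X) \gg X^{\beta_n} (\log X)^{-n-3}. \]
\end{theorem}

We have $\beta_n = 1/8 + 1/(8n) + O(1/n^2)$. For large $n$ the second
term can be multiplied by four.

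\begin{theorem}
\label{thm:large}
There is an absolute constant $\kappa$ such that for every
$n \geqs 14$ we have
\[ N(A_n,X) \gg X^{\frac18 + \frac{1}{2n} - \kappa \frac{(\log n)^2}{n^2}}. \]
\end{theorem}

\begin{remark}
  The best earlier exponents known to us are $(1-2/n!)/(4n-4)$, up to
  an arbitrarily small loss, from \cite{ptw}, and
  \[ \frac{(n-4)(n^2-4)}{8(n^3-n^2)} \quad (n \geqs 6 \text{ even}),
     \qquad \frac{(n-7)(n+2)}{8n^2} \quad (n \geqs 9 \text{ odd}) \]
  from \cite{llt}. All are less than $1/8$. Some values are listed in
  Table~\ref{table:compare}.
\end{remark}

\begin{table}[ht]
\caption{Exponents in lower bounds for $N(A_n,X)$}
\centering
$\begin{array}{l|ccccccc}
n & 5 & 6 & 7 & 8 & 9 & 10 & 20 \\ \hline
\text{earlier work} & 0.061 & 0.050 & 0.042 & 0.067 & 0.034 & 0.080 & 0.104 \\
\beta_n & 0.250 & 0.222 & 0.150 & 0.175 & 0.143 & 0.157 & 0.135
\end{array}$
\label{table:compare}
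\end{table}

\section{Overview of the proof}
\label{sec:overview}

For an irreducible polynomial $F \in \Q[x]$ we write $K_F = \Q[x]/(F)$.
The following key lemma, proved in Section~\ref{sec:key}, bounds the
number of times that a field can occur.

\begin{lemma}
\label{lem:key}
Let $K$ be a number field of degree $n \geqs 2$, let $M \geqs 1$ be an
integer, and let $B \geqs 3$. Consider the irreducible polynomials
$F = a_0 x^n + \ldots + a_n \in \Z[x]$ such that
\begin{enumerate}
\item[(i)] $K_F \cong K$, and $|a_i| \leqs B$ for all $i$,
\item[(ii)] $a_0 a_n$ divides $M p^2 q^2$ for some primes $p$ and $q$,
  possibly equal, that ramify in $K$.
\end{enumerate}
Their number is $O((\log B)^{n+1})$, where the implied constant depends
only on $n$ and $M$.
\end{lemma}

For each $n \geqs 6$ we construct a {\em full} family of polynomials,
and a {\em restricted} family to which Lemma~\ref{lem:key} applies.
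Their sizes are governed by the numbers in Table~\ref{table:families}.

\begin{table}[ht]
\caption{The exponents attached to the families}
\centering
$\begin{array}{l|c|c}
 & \mu & \nu \\ \hline
\text{$n$ even, restricted} & (n^2-2n+8)/8 & n(n-3) \\
\text{$n$ even, full} & n(n+2)/8 & n(n-2) \\
\text{$n$ odd, restricted} & (n^2-1)/8 & (n+1)(n-2) \\
\text{$n$ odd, full} & (n^2+4n-13)/8 & (n+1)(n-2)
\end{array}$
\label{table:families}
\end{table}

\begin{proposition}
\label{prop:families}
Let $n \geqs 6$, and choose a row of Table~\ref{table:families} of the
correct parity. There are positive integers $C$ and $M$, and for each
large $H$ a set $\FF(H)$ of $\gg H^\mu/\log H$ monic polynomials of
degree $n$, such that every $f \in \FF(H)$ has the following
properties.
\begin{enumerate}
\item[(i)] $Cf \in \Z[x]$, and $f$ is irreducible with Galois group $A_n$.
\item[(ii)] All complex roots of $f$ are $O(H)$.
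\item[(iii)] $|\disc K_f| \ll H^\nu$.
\item[(iv)] In the restricted case, $C^2 f(0)$ divides $Mp^2$ for some
  prime $p$ that ramifies in $K_f$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n \geqs 6$]
  We take the restricted family. By (ii) and (iv), Lemma~\ref{lem:key}
  applies to the polynomials $Cf$, with $B \ll H^n$. They therefore
  define $\gg H^\mu (\log H)^{-n-2}$ distinct fields. If $H$ is a small
  constant multiple of $X^{1/\nu}$ then these fields have discriminant
  at most $X$. Finally $\mu/\nu = \beta_n$.
\end{proof}

\begin{example}
  When $n=6$ the restricted family is~\eqref{sextic}. We take
  $b \ll H$, and $s$ a fixed multiple of a prime $p \asymp H^3$. This
  gives about $H^4/\log H$ polynomials of discriminant $O(H^{30})$. The
  prime $p$ ramifies, but a factor $p^4$ of $\disc f$ comes from the
  index. So the fields have discriminant $O(H^{18})$, and
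  $\beta_6 = 4/18$.
\end{example}

\section{Galois groups and ramification}
\label{sec:galois}

We collect three lemmas of a standard kind. We use Jordan's theorem
that a primitive subgroup of $S_n$ containing a $3$-cycle contains
$A_n$.

\begin{lemma}
\label{lem:group}
Let $n \geqs 5$. A transitive subgroup of $S_n$ that contains a
$3$-cycle and an $(n-2)$-cycle contains $A_n$.
\end{lemma}

\begin{proof}
  Suppose there is a system of blocks of size $b$, with
  $2 \leqs b \leqs n/2$. A permutation that moves a block moves at
  least four points. So the $3$-cycle is supported in one block, and
  $b \geqs 3$. A block containing a fixed point of the $(n-2)$-cycle is
  a union of orbits of that cycle, and so $b \leqs 2$ or
  $b \geqs n-1$. This contradiction shows that the group is primitive.
\end{proof}

\begin{lemma}
\label{lem:cong}
Let $F \in \Z[y_1, \ldots, y_d][x]$ have degree $n \geqs 5$ in $x$, and
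Galois group $A_n$ over $\Q(y_1, \ldots, y_d)$. Then there exist
$y^0 \in \Z^d$ and $Q \geqs 1$ such that $F(y,x)$ has degree $n$ and
Galois group $A_n$ for all $y \in \Z^d$ with $y \equiv y^0 \pmod{Q}$.
\end{lemma}

\begin{proof}
  By Hilbert's irreducibility theorem we may choose $y^0$ so that
  $F(y^0,x)$ has degree $n$ and Galois group $A_n$. For each cycle type
  in $A_n$, Chebotarev's theorem gives a prime modulo which $F(y^0,x)$
  is separable of degree $n$ with that factorisation type. Let $Q$ be
  the product of these primes, and let $y \equiv y^0 \pmod Q$.

  The discriminant of $F$ is a square in $\Z[y_1, \ldots, y_d]$. So the
  Galois group of $F(y,x)$ is a subgroup of $A_n$ containing every even
  cycle type. If $n$ is odd we conclude by Lemma~\ref{lem:group}. If
  $n$ is even then the types $(n-1,1)$ and $(n-2,2)$ show that the
  group is $2$-transitive, and we conclude by Jordan's theorem.
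\end{proof}

If $F \in \Z[x]$ is irreducible over $\Q$, but not necessarily monic,
then $\disc F$ is the discriminant of an order in $K_F$; see
\cite{bm}. In particular $\disc K_F$ divides $\disc F$.

\begin{lemma}
\label{lem:local}
Let $F \in \Z[x]$ be irreducible over $\Q$, and let $p$ be a prime not
dividing its leading coefficient. Suppose that exactly $e \geqs 1$
roots of $F$ in $\overline{\Q}_p$ have positive valuation, and that
they all have valuation $\lambda$, where $p$ has valuation $1$.
\begin{enumerate}
\item[(i)] If $\lambda \notin \Z$ then $p$ ramifies in $K_F$.
\item[(ii)] The integer $\disc F/\disc K_F$ is divisible by $p^{2r}$,
  where $r = \sum_{i=0}^{e-1} \lfloor i \lambda \rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) is clear. By Hensel's lemma $\Z_p[x]/(F)$ has a direct
  factor $\Z_p[x]/(F_1)$, where $F_1$ is the monic polynomial with the
  $e$ given roots. The elements $x^i/p^{\lfloor i \lambda \rfloor}$ of
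  $\Q_p[x]/(F_1)$, for $0 \leqs i < e$, are integral. So the index of
  $\Z_p[x]/(F)$ in its normalisation is divisible by $p^r$.
\end{proof}

\section{Constructing the polynomials}
\label{sec:construct}

In this section we prove Proposition~\ref{prop:families}. In each case
we start with a monic polynomial
\[ G(x) = x^m + g_{m-1} x^{m-1} + \ldots + g_0, \qquad g_m = 1, \]
and the restricted family is obtained by imposing the condition
$g_0 = 0$.

We recall that if $R \in \C(x)$ has degree $n$, then the Galois group
of $R(x) + t = 0$ over $\C(t)$ is transitive. For each fibre of $R$ it
contains a permutation whose cycle lengths are the multiplicities of
the points in that fibre.

\subsection*{Even degree}
Let $n \geqs 6$ be even. We put $m = (n-2)/2$ and
\[ R(x) = n \int_0^x z\, G(z)^2 \, dz, \qquad
   f(x) = R(x) + t, \qquad t = (-1)^{n/2} s^2. \]
Then $f$ is monic of degree $n$. The parameters are $s$ and the
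{\em free coefficients} of $G$. These are $g_0, \ldots, g_{m-1}$ in the
full family, and $g_1, \ldots, g_{m-1}$ in the restricted family.

\begin{lemma}
\label{lem:even}
In both families the generic polynomial $f$ has Galois group $A_n$.
\end{lemma}

\begin{proof}
  Since $f' = nxG^2$ we have
  \[ \disc f = (-1)^{n/2} n^n f(0) \Res(G,f)^2 = n^n s^2 \Res(G,f)^2, \]
  which is a square. Now specialise to $G = x^{m-1}(x-1)$. Then
  $R' = n x^{n-3}(x-1)^2$ and $R(1) > 0 = R(0)$. So the Galois group
  over $\C(t)$ contains an $(n-2)$-cycle and a $3$-cycle. It contains
  $A_n$ by Lemma~\ref{lem:group}, and the same remains true over the
  quadratic extension $\C(s)$. The Galois group of a separable
  specialisation is a subgroup of the generic one.
\end{proof}

We apply Lemma~\ref{lem:cong} to $Cf$, where $C = n!$, and obtain a
congruence class of parameters modulo $Q$. Let $s_0$ be the value of
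$s$ at $y^0$. It is non-zero by irreducibility. We define $\FF(H)$ as
follows. Each free coefficient $g_i$ runs over the integers in its
class with $0 < |g_i| \leqs H^{m-i}$, and $s = s_0 p$, where $p$ runs
over the primes with
\[ p \equiv 1 \pmod Q, \qquad H^{n/2} \leqs p \leqs 2H^{n/2}. \]
Distinct choices give distinct polynomials. By the prime number theorem
for arithmetic progressions there are $\gg H^\mu/\log H$ of them, where
$\mu = m(m+1)/2 + n/2$ in the full family and $\mu = m(m-1)/2 + n/2$ in
the restricted family. These are the values in
Table~\ref{table:families}.

Property (i) holds by construction. The coefficient of $x^{n-i}$ in $f$
is $O(H^i)$. This proves (ii), and shows that
$|\disc f| \ll H^{n(n-1)}$. For large $H$ the prime $p$ divides neither
$Cs_0$ nor any of the free coefficients, since $m < n/2$.

In the restricted family
\[ f = \pm s_0^2 p^2 + \tfrac{n}{4} g_1^2 x^4 + (\text{higher terms}). \]
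By the Newton polygon, Lemma~\ref{lem:local} applies to $Cf$ with
$(e,\lambda) = (4,1/2)$. So $p$ ramifies, and
$|\disc K_f| \ll H^{n(n-1)}/p^4 \leqs H^{n(n-3)}$. This proves (iii),
and (iv) with $M = C^2 s_0^2$.

In the full family
\[ f = \pm s_0^2 p^2 + \tfrac{n}{2} g_0^2 x^2 + (\text{higher terms}). \]
Now $(e,\lambda) = (2,1)$, and
$|\disc K_f| \ll H^{n(n-1)}/p^2 \leqs H^{n(n-2)}$. This proves
Proposition~\ref{prop:families} for $n$ even.

\subsection*{Odd degree}
Let $n \geqs 7$ be odd. We put
\[ m = (n+1)/2, \qquad c = (-1)^m (n-2), \qquad w(x) = x^2 - c, \]
and require that $2xG' \equiv G \pmod{w}$. Explicitly,
\begin{equation}
\label{linear}
\sum_{i \text{ even}} (2i-1) c^{i/2} g_i = 0, \qquad
\sum_{i \text{ odd}} (2i-1) c^{(i-1)/2} g_i = 0.
\end{equation}
In the full family we solve these equations for $g_0$ and $g_1$, so the
free coefficients are $g_2, \ldots, g_{m-1}$. In the restricted family
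we solve them for $g_2$ and $g_1$, so the free coefficients are
$g_3, \ldots, g_{m-1}$.

The residue of $G^2/w^2$ at a root $\alpha$ of $w$ is
$2G(\alpha)(2\alpha G'(\alpha) - G(\alpha))/(2\alpha)^3 = 0$. Therefore
\[ R(x) = (n-2) \int_0^x \frac{G(z)^2}{w(z)^2} \, dz \]
is a rational function. It has leading term $x^{n-2}$ at infinity, and
at most simple poles at the roots of $w$. We put
\[ f(x) = w(x) (R(x) + t). \]
This is a monic polynomial of degree $n$. Its coefficients are
polynomials over $\Q$ in $t$ and the free coefficients, and we let $C$
be a common denominator for these polynomials.

\begin{lemma}
\label{lem:odd}
In both families the generic polynomial $f$ has Galois group $A_n$.
\end{lemma}

\begin{proof}
  The polynomial $G = x^{m-2}(x^2 - \theta^2)$, where
  $\theta^2 = nc/(n-4)$, satisfies~\eqref{linear} and has $g_0 = 0$. It
  is coprime to $w$, and so the corresponding function $R$ has degree
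  $n$. This function is odd. Its finite critical points are $0$ and
  $\pm\theta$, where it takes its values with multiplicities $n-2$ and
  $3$ respectively. Since $(n-2) + 3 > n$ we have
  $R(\theta) \neq R(0) = 0$, and so the three critical values are
  distinct. By Lemma~\ref{lem:group} the Galois group of this
  specialisation contains $A_n$, and hence so does the generic Galois
  group.

  It remains to show that $\disc f$ is a square. We have
  \begin{equation}
  \label{wronskian}
  f'w - fw' = (n-2)G^2.
  \end{equation}
  Taking the product of~\eqref{wronskian} over the roots of $f$, and
  then over the roots of $w$, gives
  \begin{align*}
    \Res(f,f') \Res(f,w) &= (n-2)^n \Res(f,G)^2, \\
    -4c \Res(f,w) &= (n-2)^2 \Res(w,G)^2.
  \end{align*}
  The specialisation above shows that $\Res(w,G)$ is not identically
  zero. Hence
  \[ \disc f = (-1)^{m-1} \Res(f,f')
     = 4 (n-2)^{n-1} \frac{\Res(f,G)^2}{\Res(w,G)^2}, \]
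  which is a square since $n$ is odd.
\end{proof}

We again apply Lemma~\ref{lem:cong} to $Cf$, and write $t_0 \neq 0$ for
the value of $t$ at $y^0$. Each free coefficient $g_i$ runs over the
integers in its class with $|g_i| \leqs H^{m-i}$, and $t = t_0 p$, where
$p$ runs over the primes with
\[ p \equiv 1 \pmod Q, \qquad H^{n-2} \leqs p \leqs 2H^{n-2}. \]
We discard the choices with $g_1 = 0$. By~\eqref{linear} this excludes
at most one value of $g_3$ for each choice of the other parameters. The
remaining polynomials form $\FF(H)$. They are distinct, since $f$
determines $G$ by~\eqref{wronskian}, and $f(0) = -ct$. So there are
$\gg H^\mu/\log H$ of them, where $\mu = (m-1)(m-2)/2 + n-2$ in the
full family and $\mu = (m-2)(m-3)/2 + n-2$ in the restricted family.
These are the values in Table~\ref{table:families}, and (i) holds by
construction.

By~\eqref{linear} we have $g_{m-i} \ll H^{\min(i,m-2)}$ for all $i$.
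The coefficients of $wR$ are fixed linear combinations of those of
$G^2$, and so are $O(H^{2m-4}) = O(H^{n-3})$. Expanding at infinity
shows that, for $i \leqs n-3$, the coefficient of $x^{n-i}$ in $wR$
involves only the top $i+1$ coefficients of $G^2$, and so is $O(H^i)$.
It follows that the coefficient of $x^{n-i}$ in $f = wR + tw$ is
$O(H^i)$ for every $i$. This proves (ii).

On the circle $|x| = 2\sqrt{|c|}$ we have $|wR| \ll H^{n-3}$ and
$|tw| \gg H^{n-2}$. By Rouch\'e's theorem two roots of $f$ lie inside
this circle, and so their difference is $O(1)$. Therefore
\[ |\disc K_f| \ll |\disc f| \ll H^{n(n-1)-2} = H^{(n+1)(n-2)}, \]
which proves (iii).

Finally, in the restricted family
\[ f = -c t_0 p + t_0 p x^2 - \frac{(n-2) g_1^2}{3c} x^3
     + (\text{higher terms}). \]
Here $g_1$ is a non-zero integer of size $O(H^{m-2})$, and so is prime
to $p$. Lemma~\ref{lem:local} applies with $(e,\lambda) = (3,1/3)$, and
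shows that $p$ ramifies. This proves (iv) with $M = C^2|ct_0|$, and
completes the proof of Proposition~\ref{prop:families}.

\section{Proof of the key lemma}
\label{sec:key}

Implied constants in this section depend only on $n$ and $M$. We may
assume that at least one polynomial satisfies the conditions of
Lemma~\ref{lem:key}. Then $|\disc K| \ll B^{2n-2}$, and so only
$O(\log B)$ primes ramify in $K$. By condition (ii) there are
$O((\log B)^2)$ possibilities for the pair $(a_0,a_n)$, and we fix one
of them.

The polynomial $F$ is now determined by any root $\xi \in K$. The
element $a_0 \xi$ is an algebraic integer of norm $\pm a_0^{n-1} a_n$.
This norm has $O(1)$ prime factors, counted with multiplicity. So there
are $O(1)$ possibilities for the ideal $a_0 \xi \OO_K$, and again we
fix one.

Any two remaining choices of $\xi$ differ by a unit. Since $a_0$ and
$a_n$ are non-zero integers, every conjugate of $\xi$ has absolute
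value between $(1+B)^{-1}$ and $1+B$. The vector
$(\log|\sigma \xi|)_\sigma$, indexed by the embeddings
$\sigma : K \to \C$, therefore has entries $O(\log B)$. The sum of its
entries is fixed. The region containing these vectors is covered by
$O((\log B)^{n-1})$ cubes of side $1$.

If $\xi$ and $\xi'$ give points of the same cube, then $\xi/\xi'$ is an
algebraic integer of degree at most $n$, all of whose conjugates have
absolute value less than $3$. There are $O(1)$ such numbers, since
their minimal polynomials have bounded coefficients. Multiplying
together the numbers of choices gives $O((\log B)^{n+1})$, as
required. \qed

\section{Quintic fields}
\label{sec:quintic}

We now prove Theorem~\ref{thm:main} for $n=5$. Here it pays to let the
leading coefficient vary as well. The rational function
$R = x^4(x-25)/(x-9)$ satisfies
\[ R' = \frac{4x^3(x-15)^2}{(x-9)^2}, \qquad R(15) = -84375. \]
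Its monodromy group contains a $3$-cycle, and so contains $A_5$ by
Lemma~\ref{lem:group}. The polynomial $f = (x-9)(R+t)$ satisfies
$(x-9)f' - f = 4x^3(x-15)^2$. Taking the product over the roots of $f$,
we find that $\disc f = 256\, t^3 (t-84375)^2$.

We put $t = s^2/v^2$ and clear denominators to obtain
\[ F = v^2 x^5 - 25 v^2 x^4 + s^2 x - 9 s^2, \qquad
   \disc F = 256\, v^6 s^6 (s^2 - 84375 v^2)^2. \]
As in Lemma~\ref{lem:even}, the Galois group of $F$ over $\Q(s,v)$ is
$A_5$. Let $(s_0,v_0)$ and $Q$ be given by Lemma~\ref{lem:cong}, so that
$s_0 v_0 \neq 0$. We take $s = s_0 p$ and $v = v_0 q$, where $p$ and
$q$ are distinct primes in $[H,2H]$, both congruent to $1$ modulo $Q$.
This gives $\gg H^2/(\log H)^2$ polynomials with Galois group $A_5$.

For large $H$, Lemma~\ref{lem:local} applies to $F$ at the prime $p$,
with $(e,\lambda) = (4,1/2)$. It applies in the same way at the prime
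$q$ to $x^5 F(1/x)$, which has the same discriminant and defines the
same field. So $p$ and $q$ both ramify in $K_F$, and
\[ |\disc K_F| \leqs |\disc F|/(pq)^4 \ll H^8. \]
By Lemma~\ref{lem:key}, with $M = 9s_0^2v_0^2$, each field occurs
$O((\log H)^6)$ times. Taking $H$ to be a small multiple of $X^{1/8}$
gives $N(A_5,X) \gg X^{1/4} (\log X)^{-8}$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:large}}
\label{sec:large}

We use the full families, together with the following two results.
\begin{enumerate}
\item[(a)] (Hou, Leung and Xiang \cite{hlx}.) Let $U$ and $V$ be
  non-zero $\Q$-subspaces of a number field $K$, and let $UV$ be the
  span of all products. Then
  \[ \dim UV \geqs \dim U + \dim V - [L:\Q], \]
  where $L$ is the subfield $\{z \in K : zUV \subset UV\}$.
\item[(b)] (Lemke Oliver and Thorne \cite{lot}.) There is an absolute
  constant $c_0 > 0$ such that, for $n \geqs 6$, there are
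  $O(Y^{c_0(\log n)^2})$ number fields of degree $n$ with absolute
  discriminant at most $Y$.
\end{enumerate}
The next lemma says that a field with many small integers has small
discriminant. For related applications of (a) to the successive minima
of orders, see Vemulapalli \cite{vemulapalli}.

\begin{lemma}
\label{lem:small}
Let $K$ be a field of degree $n$ whose only subfields are $\Q$ and $K$,
and let $T \geqs 1$. Let $S$ be the set of elements of $\OO_K$ all of
whose conjugates have absolute value at most $T$, and let $\rho$ be the
dimension of its $\Q$-span.
\begin{enumerate}
\item[(i)] We have $\# S \ll T^\rho$.
\item[(ii)] If $\rho \geqs 2$ then $|\disc K| \ll T^{3n^2/(\rho-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
  (i) We embed $K$ in $\C^n$, with the supremum norm. Then $S$ lies in
  a ball of radius $T$ in a real subspace of dimension $\rho$, and
  distinct points of $S$ are at distance at least $1$. Comparing
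  volumes gives $\# S \leqs (2T+1)^\rho$.

  (ii) Let $V$ be the span of $S$, and note that $1 \in S$. If
  $V^i \neq K$ then the subfield stabilising $V^i$ is $\Q$. So (a) gives,
  by induction on $i$,
  \[ \dim V^i \geqs \min(n,\, i(\rho-1)+1). \]
  We may therefore choose a $\Q$-basis $\omega_0, \ldots, \omega_{n-1}$
  of $K$ in which $\omega_j$ is a product of at most
  $\lceil j/(\rho-1) \rceil$ elements of $S$. The discriminant of this
  basis is a non-zero multiple of $\disc K$, and is $O(T^k)$, where
  \[ k = 2 \sum_{j=0}^{n-1} \left\lceil \frac{j}{\rho-1} \right\rceil
     \leqs \frac{n^2}{\rho-1} + 2n \leqs \frac{3n^2}{\rho-1}. \qedhere \]
\end{proof}

Let $n \geqs 14$, and let $\FF(H)$ be the full family in
Proposition~\ref{prop:families}. Since $A_n$ is primitive,
Lemma~\ref{lem:small} applies to the fields $K_f$. We choose
$T \asymp H$ so that $C\xi \in S$ for every root $\xi \in K_f$ of a
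polynomial $f \in \FF(H)$. Then a field $K$ arises from $O(H^{\rho})$
members of $\FF(H)$, where $\rho = \rho(K) \leqs n$.

We put $\rho_0 = 60 c_0 (\log n)^2 + 1$. By Lemma~\ref{lem:small}(ii)
and (b), only $O(H^{n^2/20})$ of the fields have $\rho > \rho_0$. They
account for $O(H^{n^2/20+n})$ polynomials. This is $o(\#\FF(H))$, since
\[ n^2/20 + n < n^2/8 \leqs \mu. \]
The remaining polynomials define $\gg H^{\mu - \rho_0}/\log H$ distinct
fields, each of discriminant $O(H^\nu)$. Hence
\[ N(A_n,X) \gg X^{(\mu - \rho_0 - 1)/\nu}. \]
From Table~\ref{table:families} we have
\[ \frac{\mu}{\nu} - \frac18 = \left\{ \begin{array}{ll}
   \dfrac{1}{2(n-2)} & \text{ if $n$ is even,} \\[2.5ex]
   \dfrac{5n-11}{8(n+1)(n-2)} & \text{ if $n$ is odd,}
   \end{array} \right. \]
and in both cases this is at least $1/(2n)$. Since $\nu \geqs n^2/2$,
the loss $(\rho_0+1)/\nu$ is at most an absolute constant times
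$(\log n)^2/n^2$. This proves Theorem~\ref{thm:large}.

\end{document}
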